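\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf Exact solutions of the quantum master equation\\[2mm]
and their non-perturbative arbitrariness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the quantum master equation for actions smooth in $\hbar$, in
irreducible gauge theories with a compact finite-dimensional field space and an
analytic classical action. We prove that every formal solution, and every formal
physical quantity, is the Taylor series of an exact one. We then classify, up to
anticanonical transformations, all exact solutions in a given perturbative class.
The complete invariants are finitely many path integrals in non-Abelian gauges,
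which may be singular and may have a boundary. Each is taken with an exponential
accuracy fixed by the persistence barcode of the classical action.
\end{abstract}

\section{Introduction}

Let $W$ solve the quantum master equation \cite{BV}, and let
$\cO=e^{-X/\hbar}$ be a BRST invariant factor in the Euclidean path integral.
Inserting $\cO$ amounts to replacing $W$ by another solution, $W+X$. Batalin
and Lavrov \cite{BL} built on this observation a gauge independent generating
functional, with Abelian or non-Abelian \cite{BT,BBD} gauge fixing. They
parametrize the factors $\cO$ by the operator $\exp\{[\Delta,F]\}$, taken to be
transitive on solutions under boundary conditions that are left unspecified. We
ask which factors really arise from such transformations, and whether the path
integrals can tell.

Two answers are known. For formal series in $\hbar$, the solutions and their
transformations are described in \cite{BT97,BLT,BL1}, and the obstructions to
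equivalence lie in perturbative BRST cohomology. For a fixed value of $\hbar$,
Schwarz \cite{Sch} has shown that solutions with the same de Rham class, that
is, with the same integrals over closed gauges, are equivalent; see
\cite{CM,JPZ} for recent accounts. The first answer ignores exponentially small
terms, and does not say whether a formal solution comes from an actual one. The
second admits generators that grow exponentially as $\hbar\to0$ and destroy the
classical limit.

In this paper we solve the problem for actions that are smooth in $\hbar\geq0$.
The field space is compact and finite-dimensional, as in lattice gauge theory,
and the classical action $S$ is analytic. The gauge algebra is irreducible but
may be open, and the stationary points of $S$ may be arbitrarily degenerate. We
obtain three results.
\begin{itemize}
\item[(A)] Every formal solution, and every formal physical quantity, is the
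Taylor series of an exact one. Thus there are no non-perturbative anomalies.
\item[(B)] Two formally equivalent exact solutions are related by an
anticanonical transformation, smooth in $\hbar$ and trivial at $\hbar=0$, if and
only if finitely many gauge-fixed integrals agree with a prescribed exponential
accuracy.
\item[(C)] These integrals take all values permitted by their size. They
therefore parametrize the whole non-perturbative arbitrariness.
\end{itemize}
The precise statements are in Sections 5 and 6. To our knowledge they are new.
Closed gauges do not suffice in (B), and Section 7 gives factors that neither of
the two known classifications detects.

We use Moser's interpolation argument \cite{Mos}, the correspondence between
semidensities and differential forms \cite{Sch,Kh}, and Barannikov's normal form
\cite{Bar}. The closest analytic result is that of Le Peutrec, Nier and Viterbo
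\cite{LNV}, who showed that the barcode governs the exponentially small spectrum
of the Witten Laplacian. The use of subanalytic geometry to control growth in a
de Rham complex is familiar from \cite{KS}.

\section{Physical quantities and anticanonical transformations}

Let $M$ be a compact oriented real-analytic manifold without boundary, of
dimension $n$, with a smooth volume form $\mu$. The fields are
$\Phi^A=(x^i,\theta^\alpha)$. Here $x\in M$, and $\theta^1,\dots,\theta^r$ are
odd: they consist of $m\le n$ ghosts, of ghost number $1$, and an even number of
matter Fermions, of ghost number $0$. The antifields $x^*_i$ are odd, of ghost
number $-1$. The antifields $\theta^*_\alpha$ are even, of ghost number $-2$ or
$-1$. Functions are real, smooth in $x$, and polynomial in the other variables.
A function of a given ghost number thus has finitely many components, which are
tensor fields on $M$. The odd Laplacian is
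\begin{equation}
\Delta=\frac1\mu\frac{\partial}{\partial x^i}\,\mu\,
\frac{\partial}{\partial x^*_i}
-\frac{\partial}{\partial\theta^\alpha}\frac{\partial}{\partial\theta^*_\alpha}.
\end{equation}

The word \emph{smooth} will include smoothness in $\hbar\in[0,\hbar_0]$, where
$\hbar_0>0$ may be decreased when needed. A hat denotes the Taylor series at
$\hbar=0$. By Borel's theorem, every formal series with smooth coefficients is
such a Taylor series. A smooth quantity is \emph{flat} if its Taylor series
vanishes.

Given a smooth function $\psi$ independent of $\hbar$, we call $u$
\emph{$\psi$-flat} if $e^{\psi/\hbar}u$ is flat. Equivalently, every derivative
of $u$, in the point and in $\hbar$, is uniformly $O(\hbar^Ne^{-\psi/\hbar})$
for every $N$. For a constant $c$ we put
\begin{equation}
\cE_c=\{\,c\mbox{-flat functions of }\hbar\,\},\qquad \cE_\infty=0 .
\end{equation}
These spaces decrease strictly as $c$ increases.

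An \emph{exact solution} is a smooth even function $W$ of ghost number zero that
satisfies
\begin{equation}\label{qme}
\Delta e^{-W/\hbar}=0,\qquad\mbox{that is,}\qquad \tfrac12(W,W)=\hbar\Delta W .
\end{equation}
A \emph{formal solution} is a power series that satisfies the second equation.
The BRST operator is
\begin{equation}
\sigma=-\hbar\,e^{W/\hbar}\Delta\,e^{-W/\hbar}=-\hbar\Delta+{\rm ad}(W).
\end{equation}

The \emph{body} of a function is its value when all variables except $x$ and
$\hbar$ vanish. The classical action $S(x)$ is the body of $W$ at $\hbar=0$.
We assume throughout that $S$ is real-analytic. Since the $\theta^*_\alpha$ have
negative ghost numbers, every term of $W$ outside its body contains an odd
variable and is nilpotent. Hence
\begin{equation}\label{pole}
e^{\mp W/\hbar}=\hbar^{-N}e^{\mp S/\hbar}\rho_\mp ,
\end{equation}
for some $N$ and smooth $\rho_\mp$. In particular, $R$ is flat exactly when
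$Re^{-W/\hbar}$ is $S$-flat.

Now consider the solutions $W+X$ that coincide with $W$ at $\hbar=0$. Through
$\cO=e^{-X/\hbar}$, they correspond to the smooth even functions $\cO$ of ghost
number zero that have positive body and satisfy $\sigma\cO=0$. We call two such
solutions \emph{equivalent} if they are joined by a smooth family of solutions
$W_t$, $0\le t\le1$, with
\begin{equation}\label{flow}
\partial_t\,e^{-W_t/\hbar}=[\Delta,F_t]\,e^{-W_t/\hbar},\qquad
F_t|_{\hbar=0}=0 .
\end{equation}
Here $F_t$ is a smooth odd function of ghost number $-1$. Equation (\ref{flow})
reads $\partial_tW_t=\sigma_tF_t$, where $\sigma_t$ is the BRST operator of
$W_t$. The same equation for power series defines \emph{formal equivalence}.

The operator $[\Delta,F_t]=(\Delta F_t)-{\rm ad}(F_t)$ is the action of an
infinitesimal anticanonical transformation on semidensities \cite{Kh,BBD}. Its
flow is complete. Indeed, with the odd variables set to zero, the flow consists
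of a flow on the compact $M$ and a triangular system of linear equations for the
$\theta^*_\alpha$. The nilpotent corrections obey linear equations as well. So
(\ref{flow}) is a global change of variables, equal to the identity at
$\hbar=0$.

Moser's argument makes the equivalence linear. The solutions given by $\cO$ and
$\cO'$ are equivalent if and only if
\begin{equation}\label{lin}
\cO'-\cO=\sigma B\quad\mbox{for a smooth } B .
\end{equation}
To see this, put $\cO_t=e^{-(W_t-W)/\hbar}$, so that
$\sigma_t=\cO_t^{-1}\sigma\,\cO_t$. Then (\ref{flow}) becomes
$\partial_t\cO_t=-\sigma(\cO_tF_t/\hbar)$, and integration over $t$ gives
(\ref{lin}). Conversely, given (\ref{lin}), take
\begin{equation}\label{moser}
\cO_t=\cO+t(\cO'-\cO),\qquad F_t=-\hbar B/\cO_t .
\end{equation}
The body of $\cO_t$ is positive, so this solves (\ref{flow}). The same argument
applies to formal series. Note that $F_t$ is flat if $B$ is.

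\section{Non-Abelian gauge-fixing with boundary}

Given a function $s$, set $\theta^*=0$ and take the coefficient of
$\theta^1\cdots\theta^r$. This is a polyvector field on $M$. Let $\Pi s$ be its
contraction with $\mu$, with degree-dependent signs chosen so that
\begin{equation}
\Pi\Delta=d\,\Pi .
\end{equation}
A function of ghost number $j$ gives a form of degree $k+j$, where
\begin{equation}
k=n-m .
\end{equation}
Let $E$ be the right inverse of $\Pi$ whose values are $\theta^1\cdots\theta^r$
times polyvector fields. Then $\Delta E=Ed$.

There is an odd operator $\kappa$ with constant coefficients, acting only on
$\theta$ and $\theta^*$, such that
\begin{equation}\label{hom}
1-E\Pi=\Delta\kappa+\kappa\Delta .
\end{equation}
For one pair of variables it is given by
$\kappa(\theta^{*j})=-\theta\,\theta^{*(j+1)}/(j+1)$ and
$\kappa(\theta\,\theta^{*j})=0$. For several pairs it is
$\sum_\alpha P_1\cdots P_{\alpha-1}\kappa_\alpha$, where $P_\alpha$ projects the
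polynomials in $\theta^\alpha,\theta^*_\alpha$ onto the monomial
$\theta^\alpha$. The maps $\Pi$, $E$ and $\kappa$ commute with functions of $x$
and $\hbar$, so they preserve $S$-flatness.

By a \emph{gauge of level $c$}, with $c\le\infty$, we mean a compact subanalytic
$k$-chain $Y$ in $M$, with real coefficients, such that
\begin{equation}
\partial Y\subset\{S\geq c\}.
\end{equation}
The gauges of level $\infty$ are the closed ones. Compact subanalytic chains
have finite volume and satisfy the Stokes formula for smooth forms
\cite{Har,Paw}. The path integral in the gauge $Y$ is
\begin{equation}\label{Z}
\cZ_Y[\cO]=\int_Y\Pi\big(\cO\,e^{-W/\hbar}\big).
\end{equation}

This is the ``square root formula'' of \cite{BT,BBD,BL}. Near a regular point,
let $Y$ be given by $m$ equations $\chi^a(x)=0$, and let the vector fields
$v_1,\dots,v_k$ restrict to a frame tangent to $Y$. The functions
\begin{equation}
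G_A=(\chi^a,\ v^i_jx^*_i,\ \theta^*_\alpha)
\end{equation}
are in involution, in general a non-Abelian one. The square root measure can be
evaluated in coordinates $x=(u^j,\chi^a)$, with $v_j=\partial/\partial u^j$ and
with the complementary functions $(u^j,\chi^*_a,\theta^\alpha)$. It then equals
$\mu\,du\,d\chi^*d\theta$, which gives (\ref{Z}); see \cite{Sch}. We allow the
gauge conditions to become singular on a subset of $Y$ of lower dimension, and
to end where the action is large.

Gauge independence persists in this generality. Let $\sigma\cO=0$, and let $Y$
and $Y'$ differ by a boundary and a chain in $\{S\geq c\}$. By the Stokes
formula and (\ref{pole}),
\begin{equation}
\cZ_Y[\cO]-\cZ_{Y'}[\cO]=O(\hbar^{-N}e^{-c/\hbar}),
\end{equation}
and the difference is zero if $c=\infty$. In the same way,
\begin{equation}\label{bdry}
\cZ_Y[\sigma B]=-\hbar\int_{\partial Y}\Pi\big(Be^{-W/\hbar}\big).
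\end{equation}
If $B$ is flat and $Y$ has level $c$, the right-hand side lies in $\cE_c$.

\section{Completeness of the gauge integrals}

Let $\Omega$ be the complex of $S$-flat differential forms on $M$. We shall
compute its cohomology in terms of integrals over chains.

By Shiota's theorem \cite{Shi}, there are a finite simplicial complex $K$ and a
subanalytic homeomorphism $\varphi:|K|\to M$ such that $\ell=S\circ\varphi$ is
affine on every simplex. Continuous subanalytic maps on compact sets are
H\"older continuous, by the {\L}ojasiewicz inequality \cite{BM}. Let
$\gamma\in(0,1]$ be an exponent that serves for both $\varphi$ and
$\varphi^{-1}$.

The \emph{height} ${\rm ht}(Y)$ of a chain of $K$ is the minimum of $\ell$ on
it, with ${\rm ht}(0)=\infty$. Let $\cC$ be the complex of $\hbar$-dependent
cochains $z$ such that $z(\tau)\in\cE_{{\rm ht}(\tau)}$ for every simplex
$\tau$. We claim that \emph{the map
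\begin{equation}\label{I}
I:\Omega\to\cC,\qquad (I\omega)(\tau)=\int_{\varphi(\tau)}\omega ,
\end{equation}
is an isomorphism in cohomology.} The proof has three steps.

\medskip
\noindent{\it First step: piecewise smooth forms.}
Let $\Omega(K)$ consist of the collections of $\ell$-flat forms $\alpha_\tau$ on
the closed simplices that are compatible under restriction to faces. Integration
gives a chain map $I_K:\Omega(K)\to\cC$. We show that it is an isomorphism in
cohomology, adapting the usual argument \cite{Sul}.

Suppose first that $K$ is a single closed simplex, and let $v$ be a vertex at
which $\ell$ is largest. The linear contraction to $v$ never decreases $\ell$,
so its Poincar\'e homotopy operator preserves $\ell$-flatness. Joining a face to
$v$ does not change its height, so the cone operator on cochains preserves
$\cC$. Both complexes therefore have cohomology only in degree zero, where it
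equals $\cE_{\ell(v)}$, and $I_K$ is the identity there.

Next, an $\ell$-flat collection on $\partial\tau$ extends to an $\ell$-flat form
on $\tau$. After multiplication by $e^{\ell/\hbar}$, it suffices to give a
continuous linear extension independent of $\hbar$. For the facet opposite a
vertex $w$, pull the form back by the radial projection from $w$, and multiply
it by a cutoff that equals $1$ on the facet and $0$ near $w$. Subtract this
extension, and repeat with the next facet. No step changes the values on the
facets already treated.

For general $K$, let $K'$ be obtained by removing the interior of a maximal
simplex $\tau$. By the extension property, the sequence
\begin{equation}
0\to\Omega(K)\to\Omega(K')\oplus\Omega(\tau)\to\Omega(\partial\tau)\to0
\end{equation}
is exact. So is the corresponding sequence for $\cC$. The five lemma and
induction on the number of simplices complete the first step.

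\medskip
\noindent{\it Second step: smoothing the triangulation.}
Call a family of maps \emph{tempered} if it is smooth for $\hbar>0$ and each of
its derivatives, in the point and in $\hbar$, is bounded by a power of
$1/\hbar$. By the chain rule, pull-back by a tempered map $H$ takes
$\psi'$-flat forms to $\psi$-flat forms whenever
\begin{equation}\label{mono}
\psi'\circ H\geq\psi-C\hbar .
\end{equation}
If a tempered homotopy $H_t$ satisfies (\ref{mono}), the same holds for its
homotopy operator $P$, for which $H_1^*-H_0^*=dP+Pd$.

Embed $M$ analytically in a Euclidean space, and let $\pi$ be the retraction of
a tubular neighbourhood. Realize $|K|$ by its barycentric coordinates, so that
$\varphi^{-1}=(\lambda_v)$, with one function $\lambda_v$ on $M$ for each
vertex. Put $\delta=(\epsilon\hbar)^{1/\gamma}$, where $\epsilon>0$ is a small
constant.

Extend $\varphi$ to a H\"older map on the ambient space, mollify it at the scale
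$\delta$, and compose with $\pi$. This gives a tempered map $g$ from a
neighbourhood of $|K|$ to $M$, with
\begin{equation}\label{g}
|g-\varphi|\le C\epsilon\hbar\quad\mbox{on }|K| .
\end{equation}

Mollification at a scale proportional to $\delta^{1/\gamma}$ gives, in the same
way, tempered functions $\tilde\lambda_v$ with
$|\tilde\lambda_v-\lambda_v|\le\delta$. Choose a smooth nondecreasing function
$\xi$ with $\xi(s)=0$ for $s\le2$ and $\xi(s)=s$ for $s\geq3$. Define $f=(f_v)$
by
\begin{equation}
f_v=\frac{\delta\,\xi(\tilde\lambda_v/\delta)}
{\sum_w\delta\,\xi(\tilde\lambda_w/\delta)} .
\end{equation}
The numerator differs from $\lambda_v$ by at most $4\delta$. Hence the
denominator exceeds $1/2$, the map $f$ is tempered, and
\begin{equation}\label{f}
|f-\varphi^{-1}|\le C\delta,\qquad |g\circ f-{\rm id}|\le C\epsilon\hbar .
\end{equation}
The second inequality follows from the first, from (\ref{g}), and from the
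H\"older continuity of $\varphi$.

Moreover, $f_v=0$ wherever $\lambda_v<\delta$. So $f$ maps the open set
\begin{equation}
U_\tau=\{\lambda_v<\delta\ \mbox{for all }v\notin\tau\}\supset\varphi(\tau)
\end{equation}
into the closed simplex $\tau$. The forms $f^*\alpha_\tau$ on the sets $U_\tau$
agree on overlaps and define a smooth form $f^*\alpha$ on $M$. Since $S$ and
$\ell$ are Lipschitz, both $f$ and $g$ satisfy (\ref{mono}). We have obtained
chain maps
\begin{equation}
g^*:\Omega\to\Omega(K),\qquad f^*:\Omega(K)\to\Omega .
\end{equation}

\medskip
\noindent{\it Third step: three homotopies.}
We show that, in cohomology,
\begin{equation}\label{three}
f^*g^*=1,\qquad I_K\,g^*=I,\qquad I\,f^*=I_K .
\end{equation}
The first relation comes from the tempered homotopy $\pi((1-t)x+t\,g(f(x)))$.
By (\ref{f}) it is well defined and satisfies (\ref{mono}).

For the other two, let $\Gamma_\tau=\{(u,\varphi(u)):u\in\tau\}$ be the graph of
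$\varphi$ over $\tau$. It is a compact subanalytic chain, independent of
$\hbar$, with $\partial\Gamma_\tau=\Gamma_{\partial\tau}$. Near $\Gamma_\tau$
consider the homotopy
\begin{equation}
(u,x)\mapsto\pi\big((1-t)x+t\,g(u)\big).
\end{equation}
On $\Gamma_\tau$ it is tempered, and by (\ref{g}) its values satisfy
$S\geq{\rm ht}(\tau)-C\hbar$. Let $P$ be its homotopy operator. As $\Gamma_\tau$
has finite volume, the cochain $\tau\mapsto\int_{\Gamma_\tau}P\omega$ belongs to
$\cC$. By the Stokes formula on $\Gamma_\tau$, this is a chain homotopy between
$I$ and $I_Kg^*$.

The last relation follows in the same way from the homotopy
\begin{equation}
(u,x)\mapsto(1-t)u+t\,f(x)
\end{equation}
on $\tau\times U_\tau$. Its values lie in $\tau$, where
$\ell\geq{\rm ht}(\tau)$, and it is compatible with passage to faces.

Since $I_K$ is bijective in cohomology, the first two relations in
(\ref{three}) show that $I$ is injective, and the third shows that it is
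surjective. This proves the claim.

\medskip
It remains to compute the cohomology of $\cC$. By \cite{Bar}, the real chain
complex of $K$ has a basis with the following two properties. For each $c$, the
chains of height at least $c$ are spanned by the basis elements of height at
least $c$. The boundary of a basis element is either zero or another basis
element, and no basis element occurs twice as such a boundary.

A cochain lies in $\cC$ exactly when its value on each basis element $e$ lies in
$\cE_{{\rm ht}(e)}$. A cocycle vanishes on the basis elements that are
boundaries, and is arbitrary on the others. On each of the latter, a coboundary
takes an arbitrary value in $\cE_{{\rm ht}(\partial e)}$.

From now on we identify chains of $K$ with their images under $\varphi$. We
conclude that, \emph{in any degree, a closed form $\omega\in\Omega$ is exact in
$\Omega$ if and only if
\begin{equation}\label{crit}
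\int_Y\omega\in\cE_{{\rm ht}(\partial Y)}
\quad\mbox{for every chain $Y$ of $K$ of that degree.}
\end{equation}}

In degree $k$, let $Y_1,\dots,Y_p$ be the basis elements that are not boundaries
and satisfy
\begin{equation}
a_j:={\rm ht}(Y_j)<b_j:={\rm ht}(\partial Y_j)\le\infty .
\end{equation}
Then $Y_j$ is a gauge of level $b_j$, and integration over these gauges gives an
isomorphism
\begin{equation}\label{bar}
H^k(\Omega)\cong\bigoplus_{j=1}^p\cE_{a_j}/\cE_{b_j}.
\end{equation}
The intervals $(a_j,b_j]$ form the barcode of the pairs $(M,\{S\geq c\})$ in
degree $k$. The number of intervals that contain $c$ is
$\dim H_k(M,\{S\geq c\};\mathbb{R})$, because the set $\{\ell\geq c\}$
deformation retracts onto the subcomplex of simplices of height at least $c$.

\section{Exact solutions}

Let us prove the following statement.

\medskip
\noindent{\bf(A)} \emph{Every formal solution with analytic classical action is
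the Taylor series of an exact solution. Given an exact solution, every formal
series $\hat\cO$ with $\sigma\hat\cO=0$, of any ghost number, is the Taylor
series of a smooth $\cO$ with $\sigma\cO=0$.}

\medskip
Borel's theorem alone solves the equations up to flat errors. The difficulty is
that the correction must be small compared with $e^{-S/\hbar}$ at every point,
and not merely compared with its maximum.

Consider a $q$-form $\omega=e^{-S/\hbar}\beta$ such that $\hbar^N\beta$ is
smooth for some $N$ and $d\omega$ is $S$-flat. We first show that
\begin{equation}\label{key}
d\omega=d\eta\quad\mbox{for an $S$-flat form }\eta .
\end{equation}

Let $\sum_{j\geq-N}\hbar^j\beta_j$ be the Laurent series of $\beta$. The
assumption on $d\omega$ means that
\begin{equation}
dS\wedge\beta_{-N}=0,\qquad d\beta_j=dS\wedge\beta_{j+1}.
\end{equation}
Near a regular level set of $S$, every form annihilated by $dS\wedge$ is
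divisible by $dS$. There we find successively smooth forms $\nu_j$, starting
from $\nu_{-N-1}=0$, with
\begin{equation}\label{nu}
\beta_j=dS\wedge\nu_j-d\nu_{j-1}.
\end{equation}
Indeed, (\ref{nu}) for a given $j$ implies $dS\wedge(\beta_{j+1}+d\nu_j)=0$,
which gives the next case. Thus every $\beta_j$ restricts to an exact form on
every regular level set.

Let $Y$ be a $(q+1)$-chain of $K$, and put $c={\rm ht}(\partial Y)$. By
(\ref{crit}) we must show that $\int_Yd\omega\in\cE_c$. For $c=\infty$ this is
the Stokes formula, so let $c$ be finite. For $t\le c$, let $Y_t$ be the part of
$Y$ in $\{S\geq t\}$, and put
\begin{equation}
Z_t=\partial Y_t-\partial Y=-\partial(Y-Y_t).
\end{equation}
The first expression is supported in $\{S\geq t\}$ and the second in
$\{S\le t\}$. So $Z_t$ is a cycle in the level set $\{S=t\}$. If $t<c$ is a
regular value, (\ref{nu}) gives
\begin{equation}
0=\int_{Z_t}\beta_j=\int_{Y_t}d\beta_j-\int_{\partial Y}\beta_j .
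\end{equation}

Let $t$ increase to $c$ through regular values. The sets $Y_t$ decrease to
$Y_c$, and $Y$ has finite volume. Hence $\int_{Z_c}\beta_j=0$ for every $j$,
even if $c$ is a critical value. This says that $\int_{Z_c}\beta$ is flat.
Finally,
\begin{equation}
\int_Yd\omega=\int_{\partial Y}\omega
=\int_{Y_c}d\omega-e^{-c/\hbar}\int_{Z_c}\beta .
\end{equation}
The first term lies in $\cE_c$ because $d\omega$ is $S$-flat and $S\geq c$ on
$Y_c$. We have just seen that the second does too. This proves (\ref{key}).

Now let $s=\hbar^{-N}e^{-S/\hbar}\rho$, where $\rho$ is a smooth function of
definite ghost number and parity, and suppose that $\Delta s$ is $S$-flat. Apply
(\ref{key}) to $\omega=\Pi s$, and (\ref{hom}) to $\Delta s$. We get
\begin{equation}\label{w}
\Delta s=\Delta w,\qquad w=\kappa\Delta s+E\eta ,
\end{equation}
where $w$ is $S$-flat and has the ghost number of $s$. Since $\Delta$ is odd, we
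may discard the part of $w$ whose parity differs from that of $s$.

Given a formal solution, choose a smooth $\tilde W$ with that Taylor series, and
take $s=e^{-\tilde W/\hbar}$. The expression
$\frac12(\tilde W,\tilde W)-\hbar\Delta\tilde W$ is flat, so $\Delta s$ is
$S$-flat. By (\ref{pole}), which holds for $\tilde W$ as well, the function
$R=e^{\tilde W/\hbar}w$ is flat. For small $\hbar$ the action
\begin{equation}
W=\tilde W-\hbar\ln(1-R)
\end{equation}
is smooth and has the same Taylor series. It satisfies $e^{-W/\hbar}=s-w$, and
so solves (\ref{qme}) exactly.

Given an exact $W$ and a closed formal series $\hat\cO$, choose a smooth
$\tilde\cO$ with that Taylor series, and take $s=\tilde\cO e^{-W/\hbar}$. Then
$\cO=\tilde\cO-e^{W/\hbar}w$ is the required quantity. Thus (A) is proved.

\section{Non-perturbative arbitrariness}

Fix an exact solution $W$. Let $W+X$ be an exact solution formally equivalent to
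it, and put $\cO=e^{-X/\hbar}$. By the formal version of (\ref{lin}) and Borel's
theorem, there is a smooth odd $B$ such that
\begin{equation}\label{R}
R=\cO-1-\sigma B
\end{equation}
is flat. Define
\begin{equation}\label{inv}
\mathcal{I}_j(X)=\cZ_{Y_j}[\cO]-\cZ_{Y_j}[1]
+\hbar\int_{\partial Y_j}\Pi\big(Be^{-W/\hbar}\big)\pmod{\cE_{b_j}} .
\end{equation}
By (\ref{bdry}) this equals $\cZ_{Y_j}[R]$, so it is an element of
$\cE_{a_j}/\cE_{b_j}$. Our main result is the following.

\medskip
\noindent{\bf(B)} \emph{The classes $\mathcal{I}_j(X)$ do not depend on the
choice of $B$. Two solutions $W+X$ and $W+X'$, both formally equivalent to $W$,
are equivalent if and only if $\mathcal{I}_j(X)=\mathcal{I}_j(X')$ for
$j=1,\dots,p$.}

\medskip
\noindent{\bf(C)} \emph{All values of the $\mathcal{I}_j$ occur, already for
flat $X$. Thus the exact solutions formally equivalent to $W$, taken modulo
equivalence, are in bijection with $\bigoplus_j\cE_{a_j}/\cE_{b_j}$.}

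\medskip
We begin with flat functions. Multiplication by $e^{-W/\hbar}$ identifies them
with the $S$-flat functions and turns $\sigma$ into $-\hbar\Delta$. The factor
$\hbar$ is invertible on these spaces. By (\ref{hom}), the map $\Pi$ identifies
the resulting cohomology with that of $\Omega$. It follows from (\ref{bar})
that, for a flat closed $R$ of ghost number zero,
\begin{equation}\label{flatcrit}
R=\sigma(\mbox{flat})\quad\Longleftrightarrow\quad
\cZ_{Y_j}[R]\in\cE_{b_j}\ \mbox{ for all } j .
\end{equation}
It also follows that all values of the classes $\cZ_{Y_j}[R]$ are attained by
functions $R=e^{W/\hbar}E\omega$, with $\omega\in\Omega$ a closed $k$-form.
These functions are even, because $r+m$ is even.

Next we show that, for a flat $R$,
\begin{equation}\label{upgrade}
R=\sigma(\mbox{smooth})\quad\Longrightarrow\quad R=\sigma(\mbox{flat}).
\end{equation}
If $R=\sigma B$, then $\sigma\hat B=0$. By (A) there is a smooth $B_0$ with
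$\sigma B_0=0$ and $\hat B_0=\hat B$. Then $R=\sigma(B-B_0)$, and $B-B_0$ is
flat.

Two choices of $B$ in (\ref{R}) give flat functions $R$ that differ by $\sigma$
of a smooth function. By (\ref{upgrade}) and (\ref{flatcrit}), they give the
same classes (\ref{inv}).

By (\ref{lin}), the solutions $W+X$ and $W+X'$ are equivalent exactly when
$R'-R$ is $\sigma$ of a smooth function. By (\ref{upgrade}) and
(\ref{flatcrit}), this holds exactly when their invariants agree. This proves
(B).

Finally, for any even flat closed $R$ of ghost number zero, the factor $\cO=1+R$
has positive body for small $\hbar$. It defines an exact solution with flat $X$
and with invariants $\cZ_{Y_j}[R]$. This proves (C).

\medskip
For flat $X$ we may take $B=0$ in (\ref{R}). Together with (\ref{bdry}) and
(\ref{moser}), the result then takes a simple form. \emph{A physical factor
$\cO$ with $\hat\cO=1$ can be removed by an anticanonical transformation
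(\ref{flow}) if and only if
\begin{equation}\label{simple}
\cZ_Y[\cO]-\cZ_Y[1]\in\cE_c
\quad\mbox{for every $c\le\infty$ and every gauge $Y$ of level $c$.}
\end{equation}
In that case the generator can be chosen flat.} In particular, the
transformations (\ref{flow}) are transitive on the solutions with a given Taylor
series if and only if $H_{n-m}(M,\{S\geq c\};\mathbb{R})=0$ for all $c$.

In \cite{BL} the generator may be an operator. This does not enlarge the set of
removable factors with $\hat\cO=1$, provided that $F_t$ is a differential
operator whose coefficients have poles of bounded order at $\hbar=0$, and that
the solutions $W_t$ remain smooth with classical action $S$. Indeed, integrating
$\partial_te^{-W_t/\hbar}=\Delta(F_te^{-W_t/\hbar})$ and using (\ref{pole})
gives $\hbar^N(\cO-1)=\sigma B$ with $B$ smooth. Now apply (\ref{upgrade}) and
divide by $\hbar^N$.

The oscillatory weight $e^{iW/\hbar}$ of \cite{BL}, with real $S$, is a simpler
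case. Multiplication by $e^{\pm iS/\hbar}$ preserves flatness, so Section 4
applies with the weight function equal to zero. Only closed gauges then give
conditions, and (\ref{key}) follows from the Stokes formula alone. Hence (A)
holds for this weight too. A flat $X$ is removed by a flat, generally complex,
generator if and only if it changes no integral over a closed gauge.

\section{Compact gauge groups}

Let a compact connected group $\cG$ of dimension $m$ act analytically on $M$,
with generators $T_a$, preserving $S$ and $\mu$. Take no matter Fermions, and
let $W$ be the standard solution,
\begin{equation}
W=S+x^*_iT^i_a\theta^a+\tfrac12\,\theta^*_a\,U^a_{bc}\,\theta^b\theta^c ,
\end{equation}
where $U^a_{bc}$ are the structure constants, with the sign required by
(\ref{qme}). Let $\cO(x,\hbar)$ be an invariant function with $\hat\cO=1$. Then
\begin{equation}
\Pi\big((\cO-1)e^{-W/\hbar}\big)=\pm\hbar^{-m}(\cO-1)\,e^{-S/\hbar}\,
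\iota_{T_1}\cdots\iota_{T_m}\mu .
\end{equation}

For a gauge $Y$ of level $c$, the group action maps $\cG\times Y$ to an
$n$-chain whose boundary lies in $\{S\geq c\}$. On each connected component $D$
of $\{S<c\}$ this chain has a constant multiplicity $n_D$. Up to sign, $n_D$ is
the intersection number of $Y$ with an orbit map $\cG\to D$, as in the signed
count of Gribov copies \cite{Hir}. Pulling back the invariant form
$(\cO-1)e^{-S/\hbar}\mu$ to $\cG\times Y$, we find
\begin{equation}
{\rm vol}(\cG)\,\cZ_Y[\cO-1]=\pm\hbar^{-m}\sum_Dn_D
\int_D(\cO-1)\,e^{-S/\hbar}\mu\pmod{\cE_c}.
\end{equation}

Call $D$ \emph{essential} if the orbit has a nonzero class in
$H_m(D;\mathbb{R})$. By Lefschetz duality, the intersection pairing between
$H_{n-m}(M,\{S\geq c\})$ and $H_m(\{S<c\})$ is perfect over $\mathbb{R}$. So the
numbers $n_D$ vanish on the inessential components and can be prescribed at will
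on the essential ones. The criterion (\ref{simple}) then contains neither ghosts
nor gauges. \emph{The factor $\cO$ is removable if and only if
\begin{equation}\label{wells}
\int_D(\cO-1)\,e^{-S/\hbar}\mu\in\cE_c
\end{equation}
for every $c\le\infty$ and every essential component $D$ of $\{S<c\}$.}

As an example, let $U(1)$ rotate the unit sphere $M=S^2$ about the $z$-axis, and
let $S=z^2$. For $0<c\le1$ the set $\{S<c\}$ is an annulus, which is essential.
For $c>1$ it is the whole sphere, which is not. There is one interval,
$(a_1,b_1]=(0,1]$, and a meridian serves as the gauge. For the factors
\begin{equation}
\cO=1+e^{-a/\hbar},\qquad a>0,
\end{equation}
the integral (\ref{wells}) with $c=1$ behaves as a positive constant times
$\hbar^{1/2}e^{-a/\hbar}$. Such a factor is therefore removable exactly when
$a>1$.

Neither earlier classification sees this threshold. All these factors have the
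Taylor series $1$. All their integrals over closed gauges vanish, since
$H_1(S^2)=0$. By (\ref{hom}) and (\ref{moser}), each of them is removable at any
fixed $\hbar>0$.

To compare with \cite{LNV}, the barcode determines there the small eigenvalues,
for general potentials, up to factors $e^{o(1/\hbar)}$. A loss of that size is
incompatible with smoothness at $\hbar=0$. In Section 4 the loss is only a power
of $\hbar$ for each derivative, and this is what makes the criteria (\ref{inv})
and (\ref{simple}) both necessary and sufficient. We have not treated
non-compact or infinite-dimensional field spaces, or reducible gauge algebras.

\end{document}
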